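\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\AB}{\mathcal{AB}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^3}

\begin{document}

\title[Homology $3$-spheres as double cosets]{A parametrization of integral homology $3$-spheres by double cosets of Johnson handlebody subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

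\begin{abstract}
By work of Pitsch, Faes and Riba, for $k\leq 4$ two elements of the $k$-th Johnson subgroup give the same homology $3$-sphere exactly when they stably differ by elements of the two $k$-th handlebody subgroups and a conjugation by the Goeritz group. We prove that the conjugation is superfluous. The resulting description by double cosets holds for every normal subgroup of the stable mapping class group that contains a term of the lower central series of the Torelli group, and on every coset that contains the gluing map of a homology sphere. Neither hypothesis can be dropped. For the Johnson subgroups in large genus, passing to double cosets costs exactly one stabilization.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_{g,1}$ be the complement of an open disk in the standard genus $g$ Heegaard surface of $\Sph=V_g\cup W_g$, and let $\M_{g,1}$ be its mapping class group relative to the boundary. Regluing the two handlebodies by $\phi\in\M_{g,1}$ produces a closed oriented $3$-manifold $\Sph_\phi$, and $\phi\mapsto\Sph_\phi$ is the \emph{Heegaard map}. We write $\A_{g,1}$ and $\B_{g,1}$ for the groups of classes that extend over $V_g$ and $W_g$, and $\AB_{g,1}$ for their intersection, the Goeritz group. Stabilization embeds $\M_{g,1}$ in $\M_{g+1,1}$. \emph{A symbol without the indices $g,1$ denotes the union over all $g$.} The Reidemeister--Singer theorem \cite{singer} states that
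\begin{equation}\label{eq:RS}
\Sph_\phi\cong\Sph_\psi \iff \phi=a\psi b\ \text{ for some } a\in\A,\ b\in\B .
\end{equation}

The \emph{Johnson subgroup} $\M_{g,1}(k)$ is the kernel of the action on $\pi/\Gamma_{k+1}\pi$, where $\pi=\pi_1(\Sigma_{g,1})$. The Torelli group is $\T=\M(1)$, and the terms $\T(k)$ of its lower central series satisfy $\T(k)\subset\M(k)$. By results of Morita \cite{mor}, Pitsch \cite{pitsch3} and Faes \cite{faes2}, the Heegaard map sends $\M(k)$ onto the set $\mathcal S^3_\Z$ of integral homology spheres for $k\leq4$. Pitsch and Riba \cite{PR} showed that this fails for $k\geq5$.

The elements $a,b$ in \eqref{eq:RS} need not lie in $\M(k)$ when $\phi,\psi$ do. Set $\A(k)=\A\cap\M(k)$ and $\B(k)=\B\cap\M(k)$. Pitsch \cite[Thm.~1]{pitsch} for $k=1$, Faes \cite[Prop.~6.7]{faes1} for $k=2,3$ and Riba \cite[Thm.~1.1]{riba} for $k=4$ obtained a bijection
\begin{equation}\label{eq:old}
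\big(\A(k)\backslash\M(k)/\B(k)\big)_{\AB}\longrightarrow\mathcal S^3_\Z ,
\end{equation}
where the subscript means that one also divides by conjugation by $\AB$. Each new value of $k$ required computing the images of handlebody subgroups under one more Johnson homomorphism; see \cite{FR} for a recent refinement in degree three. The level $d$ subgroups are treated in \cite{PRd}. Double cosets in the Torelli group, with no conjugation, appear in a problem of Birman \cite[Problem~22]{birman}.

The aim of this work is to remove the conjugation from \eqref{eq:old}, to replace $\M(k)$ by much more general normal subgroups, and to cover the homology spheres that these subgroups miss. For a normal subgroup $\N$ of $\M$ and $\psi\in\M$ we put
\[
\A_\N=\A\cap\N,\qquad \B_\N=\B\cap\N,\qquad \B_\psi=\psi\B\psi^{-1}.
\]
Thus $\A\cap\B_\psi$ is the stable Goeritz group of the splitting of $\Sph_\psi$. We first compute its image in $\M/\N$.

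\begin{proposition}\label{prop:intro}
Let $\N$ be a normal subgroup of $\M$ containing $\T(k)$ for some $k$. Assume that the coset $\N\psi$ contains the gluing map of an integral homology sphere. Then the image of $\A\cap\B_\psi$ in $\M/\N$ is the intersection of the images of $\A$ and $\B_\psi$.
\end{proposition}

From this we deduce our main result.

\begin{theorem}\label{thm:main}
Under the same hypotheses, the Heegaard map is injective on
\[
\A_\N\backslash\,\N\psi\,/\B_\N .
\]
\end{theorem}

The theorem applies to all $\M(k)$, all $\T(k)$, and all normal subgroups containing one of them, such as the level $d$ subgroups and the mod $p$ Johnson subgroups. Say that $\psi,\psi'\in\T$ are \emph{$k$-equivalent} if $\psi'\in\A\cdot\M(k)\,\psi\,\B$.

\begin{corollary}\label{cor:main}
For every $k\geq1$ the Heegaard map induces an injection
\[
\lim_{g\to\infty}\A_{g,1}(k)\backslash\M_{g,1}(k)/\B_{g,1}(k)\longrightarrow\mathcal S^3_\Z ,
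\]
which is a bijection for $k\leq4$. If $\Psi\subset\T$ is a set of representatives for $k$-equivalence, then for every $k$ it induces a bijection
\[
\coprod_{\psi\in\Psi}\A(k)\backslash\M(k)\psi/\B(k)\longrightarrow\mathcal S^3_\Z .
\]
\end{corollary}

The first assertion strengthens \eqref{eq:old} already for $k=1$. It shows that a function on $\M(k)$ which is constant on double cosets is automatically an invariant of homology spheres. The removal of the conjugation needs no hypothesis on the subgroup, and for the Johnson subgroups we find the exact number of stabilizations required.

\begin{theorem}\label{thm:conj}
Let $\N$ be any normal subgroup of $\M$. Then $\mu\phi\mu^{-1}\in\A_\N\,\phi\,\B_\N$ for all $\phi\in\N$ and $\mu\in\AB$.
\end{theorem}

\begin{theorem}\label{thm:one}
For every $k\geq1$ there is $g_0$ such that, for $g\geq g_0$ and $\phi,\psi\in\M_{g,1}(k)$,
\[
\phi\in\A_{g,1}\,\psi\,\B_{g,1}\ \Longrightarrow\ \phi\in\A_{g+1,1}(k)\,\psi\,\B_{g+1,1}(k).
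\]
With $g$ in place of $g+1$, the implication is false for every $g\geq3$.
\end{theorem}

Finally, Theorem \ref{thm:main} does not extend to all cosets or to all normal subgroups.

\begin{proposition}\label{prop:sharp}
The Heegaard map fails to be injective on $\A_\N\backslash\N\psi/\B_\N$
\begin{enumerate}
\item[i)] for every nontrivial normal subgroup $\N$ of $\M$ contained in $\T$, and some $\psi\in\M$;
\item[ii)] for some normal subgroup $\N$ of $\M$ contained in $\T$, which meets each $\T_{g,1}$ in a subgroup of finite index, and some $\psi\in\T$.
\end{enumerate}
\end{proposition}

We do not know whether injectivity holds on the trivial coset for every normal subgroup. We also do not determine the image of $\M(k)$ for $k\geq5$, and our $g_0$ is not explicit.

The proofs compute no Johnson images. An element common to the images of $\A$ and $\B_\psi$ conjugates many handle slides into the Goeritz group, much as in the study of $K_1$ of a ring. It therefore gives a point of a homogeneous space of $\A$ with a large stabilizer, and we prove that only the base point has this property. The passage from Proposition \ref{prop:intro} to Theorem \ref{thm:main} follows the argument of \cite{pitsch,faes1,riba}.

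\medskip
{\bf Plan of this paper.} Section 2 introduces slides and proves two algebraic lemmas. In Section 3 we prove the fixed point result and deduce Proposition \ref{prop:intro}. Section 4 contains the proofs of the remaining statements.

\section{Preliminary results}

\subsection{Handles and slides}

The union $\Sigma$ of the surfaces $\Sigma_{g,1}$ is a boundary connected sum of one-holed tori, the \emph{handles}. The $n$-th handle is bounded by a curve $s_n$, and it is disjoint from $\Sigma_{g,1}$ when $n>g$. It carries a meridian $a_n$ of $V$ and a meridian $b_n$ of $W$ that meet once. Here a meridian of a handlebody is a simple closed curve bounding a disk in it. The manifold $\Sph_\psi$ has Heegaard diagram $(a_i;\psi(b_i))$, and $\B_\psi$ is the group of the handlebody whose meridians are the images under $\psi$ of those of $W$.

Write $H=H_1(\Sigma;\Z)=A\oplus B$, where $A$ and $B$ are spanned by the $a_i$ and the $b_i$, and let $\omega$ be the intersection form. Let $A_g$ be the span of $a_1,\dots,a_g$. Put $GL=\bigcup_g GL(A_g)$, and let $GL^{(g)}\subset GL$ be the pointwise stabilizer of $A_g$. The group $\A$ acts on $A$ through $GL$, and on $B=H/A$ by the inverse transpose.

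The \emph{flip} $f_n=(T_{a_n}T_{b_n})^3$ lies in $\AB$. It reverses $a_n$ and $b_n$, and $f_n^2=T_{s_n}$. If $x,y$ are disjoint simple closed curves and $z$ is a band sum of them, we call
\[
e(x,y)=T_xT_yT_z^{-1}
\]
a \emph{slide}. It depends on the band, which we leave out of the notation. In a slide $e(s_n,y)$, the curve $y$ always lies outside the $n$-th handle. Slides have the following properties.
\begin{enumerate}
\item[(S1)] If $x$ or $y$ is a meridian of a handlebody, then $e(x,y)$ extends over it. Indeed, if $x$ bounds a disk, then $y$ and $z$ cobound an annulus, and $T_yT_z^{-1}$ is the twist along this annulus.
\item[(S2)] For $\varphi\in\M$, the conjugate $\varphi\, e(x,y)\varphi^{-1}$ is a slide $e(\varphi(x),\varphi(y))$.
\item[(S3)] The slide $e(x,y)$ acts on $H$ by $h\mapsto h\pm\big(\omega(x,h)y+\omega(y,h)x\big)$.
\end{enumerate}
When $x$ and $y$ are meridians on opposite sides, $e(x,y)$ is an eyeglass twist of Freedman and Scharlemann \cite{FS}. The slides $e(s_n,y)$ are bubble moves in their terminology.

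Let $\E_g\subset\AB$ be the group generated by all
\[
f_n,\qquad e(b_n,a_m),\qquad e(s_n,b_m)\qquad (n>g,\ m\neq n).
\]
These groups decrease with $g$. By (S3), $e(b_n,a_m)$ acts on $A$ by $a_n\mapsto a_n\pm a_m$, fixing the other basis vectors, and $e(s_n,b_m)$ acts trivially on $H$. Hence the image of $\E_g$ in $GL$ is $GL^{(g)}$.

\subsection{Invariants and coinvariants of $GL$-modules}

We call a $GL$-module \emph{tensorial} if it has a finite filtration whose factors are subquotients of modules $A^{\otimes p}\otimes B^{\otimes q}$ with $p,q\geq0$. This class is closed under subquotients, extensions and tensor products. A tensorial module $Y$ has two further properties.
\begin{enumerate}
\item[(T1)] $Y$ is finitely generated as a $GL$-module.
\item[(T2)] There is $d\geq1$ such that $(t_1-1)\cdots(t_d-1)$ kills $Y$ whenever the elements $t_j=1+\eta_j\in GL$ satisfy $\eta_i\eta_j=0$ for all $i,j$.
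\end{enumerate}
It suffices to check both for submodules of $A^{\otimes p}\otimes B^{\otimes q}$. Such a submodule defines a sub-FI-module of a finitely generated FI-module over $\Z$. These are finitely generated by \cite[Thm.~A]{CEFN}, which gives (T1). In (T2), each $(t_i-1)(t_j-1)$ kills $A$ and $B$, so $d=p+q+1$ works.

We call a $GL$-module \emph{admissible} if each of its elements is fixed by some $GL^{(g)}$. The next lemma is an elementary relative of results on polynomial functors by Betley \cite{betley} and Djament--Vespa \cite{DV}.

\begin{lemma}\label{lem:inv}
If $Y$ is tensorial and admissible, the map $Y^{GL}\to Y_{GL}$ from invariants to coinvariants is injective.
\end{lemma}

\begin{proof}
Let $\xi=\sum_i(t_i-1)y_i$ be invariant. Choose $g$ such that all $t_i$ lie in $GL(A_g)$ and all $y_i$ lie in the subgroup $Y_g$ of elements fixed by $GL^{(g)}$. Note that $GL(A_g)$ preserves $Y_g$. A split injection $\theta:A_g\to A$ extends to an element $\tilde\theta\in GL$. For $y\in Y_g$, the element $\theta_*y=\tilde\theta y$ does not depend on the extension.

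Take $d$ as in (T2). Call a family of maps $A_g\to A$ \emph{independent} if their direct sum is a split injection. For an independent family $\theta=(\theta_1,\dots,\theta_d)$ and $J\subset\{1,\dots,d\}$, put $\theta_J=\sum_{j\in J}\theta_j$ and
\[
p_\theta(y)=\sum_{J\neq\emptyset}(-1)^{|J|+1}(\theta_J)_*y\qquad(y\in Y_g).
\]

Suppose that $\theta$ and $\theta'$ together form an independent family, and fix $J\neq\emptyset$. Choose $r:A\to A_g$, killing almost all $a_n$, with $r\theta_J=\mathrm{id}$ and $r\theta'_j=0$ for all $j$. The maps $\eta_j=\theta_j'r$ satisfy $\eta_i\eta_j=0$ and $\prod_{j\in J'}(1+\eta_j)\,\theta_J=\theta_J+\theta'_{J'}$. So (T2) gives
\[
\sum_{J'\subset\{1,\dots,d\}}(-1)^{|J'|}(\theta_J+\theta'_{J'})_*y=0 .
\]
Summing over $J$ with signs, we get
\[
p_\theta(y)=\sum_{J,J'\neq\emptyset}(-1)^{|J|+|J'|}(\theta_J+\theta'_{J'})_*y ,
\]
and by symmetry this equals $p_{\theta'}(y)$. Any two independent families can be compared in this way with a third one, so $p=p_\theta$ does not depend on $\theta$.

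For $t\in GL(A_g)$ we obtain $p(ty)=p_{\theta t}(y)=p(y)$. Hence $p(\xi)=0$. On the other hand $p(\xi)=\xi$, because $\xi$ is invariant.
\end{proof}

\subsection{Permutation modules of nilpotent $p$-groups}

\begin{lemma}\label{lem:jen}
Let $P$ be a nilpotent group whose exponent is a power of a prime $p$, and let $S$ be a subgroup. Let $\Omega=\mathbb F_p[P/S]$ and let $I$ be the augmentation ideal of $\mathbb F_p[P]$. If $c\in P\setminus S$, then $cS-S\notin I^j\Omega$ for some $j$.
\end{lemma}

\begin{proof}
Let $j$ exceed the product of the class and the exponent of $P$, and suppose that $cS-S\in I^j\Omega$. This relation involves finitely many elements, which generate a finite subgroup. So we may assume that $P$ is finite.

The Jennings series $D_i=\prod_{lp^n\geq i}(\Gamma_lP)^{p^n}$ satisfies $D_j=1$. Let $w<j$ be the largest integer with $c\in D_wS$. We may assume $c\in D_w$. Choose elements $x_l\in D_{w_l}$, for $1\leq l\leq r$, whose classes form a basis of $\bigoplus_iD_i/D_{i+1}$. By maximality of $w$, we can arrange that $x_1=c$ and that $x_{m+1},\dots,x_r$ lie in $S$ and give a basis of $\bigoplus_i(S\cap D_i)/(S\cap D_{i+1})$. Then $[P:S]=p^m$.

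Give the monomial $(x_1-1)^{n_1}\cdots(x_r-1)^{n_r}$, where $0\leq n_l<p$, the weight $\sum n_lw_l$. By the theorem of Jennings and Quillen \cite{quillen} and the restricted Poincar\'e--Birkhoff--Witt theorem, the monomials of weight at least $i$ form a basis of $I^i$ for each $i\geq0$. Those with $n_l>0$ for some $l>m$ kill the base point $S\in\Omega$. The other $p^m$ monomials therefore send it to a basis of $\Omega$, and $I^j\Omega$ is spanned by the basis vectors of weight at least $j$. But $cS-S$ is a basis vector of weight $w<j$, a contradiction.
\end{proof}

\section{Nilpotent quotients of the handlebody group}

\subsection{The kernel of the action on the Lagrangian}

Let $\U$ be the kernel of $\A\to GL$.

\begin{lemma}\label{lem:nil}
For every $k$, the group $\U/(\U\cap\T(k))$ is nilpotent. Every abelian $\A$-invariant subquotient of it on which $\U$ acts trivially is a tensorial $GL$-module.
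\end{lemma}

\begin{proof}
The action on $H$ embeds $\U/(\U\cap\T)$ equivariantly in $A\otimes A$. By Johnson's computation \cite{jon3}, $H_1(\T)$ has an $\M$-invariant filtration with factors $\Lambda^3H$, $\Lambda^2H\otimes\Z/2$, $H\otimes\Z/2$ and $\Z/2$. Moreover $\T(j)/\T(j+1)$ is an equivariant quotient of $H_1(\T)^{\otimes j}$.

Refine these filtrations using $A\subset H$, and intersect with $\U$. We obtain a finite $\A$-invariant series of $\U/(\U\cap\T(k))$ whose factors are subquotients of modules $A^{\otimes p}\otimes B^{\otimes q}$. The group $\U$ acts trivially on these factors, so the series is central. Both assertions follow.
\end{proof}

We need two classical facts. First, $\A_{g,1}$ maps onto the automorphism group of the free group $\pi_1(V_g)$, and the kernel is generated by twists along meridians of $V_g$ (Griffiths and Luft \cite{luft}; see \cite{HM} for the version relative to a disk). Second, let $IA_g$ be the group of automorphisms of $\pi_1(V_g)$ acting trivially on homology. Its Johnson homomorphism identifies the abelianization of $\bigcup_gIA_g$ equivariantly with $A\otimes\Lambda^2B$ (see \cite{kaw}).

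\begin{lemma}\label{lem:gen}
Let $\chi$ be a homomorphism from $\U$ to an abelian group. If $\chi$ is invariant under conjugation by $\E_g$ and vanishes on $\U\cap\E_g$, then $\chi=0$.
\end{lemma}

\begin{proof}
\emph{Twists along meridians.} The group $\A$ is transitive on nonseparating meridians of $V$. The stabilizer of $\pm a_1$ in $GL$ is generated by the images of the flips and of the slides $e(b_n,a_m)$ with $n\geq2$ whose bands miss $a_1$. These elements preserve the curve $a_1$. Hence two nonseparating meridians with the same homology class, up to sign, lie in the same $\U$-orbit.

It follows that, for $\alpha$ nonseparating, $\chi(T_\alpha)$ depends only on the $GL^{(g)}$-orbit of $\pm[\alpha]$. In particular, it takes a single value $\kappa$ on all meridians whose class has a coefficient $\pm1$ at some $a_n$ with $n>g$.

Now let $\alpha$ be any meridian of $V$. Choose $g'\geq g$ with $\alpha\subset\Sigma_{g',1}$. Joining $a_{g'+1}$ and $a_{g'+2}$ to one side of $\alpha$ by arcs gives a four-holed sphere with these three curves in its boundary. The seven curves of its lantern relation are meridians, and the six other than $\alpha$ have a coefficient $\pm1$ at $a_{g'+1}$ or $a_{g'+2}$. So $\chi(T_\alpha)+3\kappa=3\kappa$, that is, $\chi(T_\alpha)=0$.

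\emph{The action on $\pi_1(V)$.} By the two facts above, $\chi$ now factors through a $GL^{(g)}$-invariant homomorphism on $A\otimes\Lambda^2B$. The slide $e(s_n,b_l)$ is a separating twist times a genus one bounding pair map, so its Johnson image is $\pm a_n\wedge b_n\wedge b_l$ by \cite{jon1}. Its class in $A\otimes\Lambda^2B$ is thus $\pm a_n\otimes b_n\wedge b_l$, and $\chi$ kills this element when $n>g$.

Consider a basis element $a_i\otimes b_j\wedge b_l$ and take $n>g,i,j,l$. Let $t\in GL^{(g)}$ send $a_n$ to $a_n+a_i$ and $b_i$ to $b_i-b_n$. If $i\neq j,l$, then
\[
a_i\otimes b_j\wedge b_l=(t-1)(a_n\otimes b_j\wedge b_l)
\]
is killed by $\chi$. Otherwise we may assume $i=j\neq l$, and
\[
a_i\otimes b_i\wedge b_l=(t-1)(a_n\otimes b_i\wedge b_l)+a_n\otimes b_n\wedge b_l+a_i\otimes b_n\wedge b_l .
\]
All three terms on the right are killed by $\chi$.
\end{proof}

\subsection{Fixed points}

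\begin{proposition}\label{prop:fix}
Let $\HH$ be a subgroup of $\A$ containing $\A\cap\T(k)$ for some $k$. Assume that every point of $\A/\HH$ is fixed by $\E_g$ for some $g$. If $c\in\A$ is such that $\HH\cap c\HH c^{-1}$ maps onto $GL$, then $c\in\HH$.
\end{proposition}

\begin{proof}
Suppose that $c\notin\HH$. Since $\HH$ maps onto $GL$, we have $\A=\U\HH$, and we may assume $c\in\U$. By Zorn's lemma, there is a normal subgroup $R$ of $\A$ which is maximal subject to
\[
\U\cap\T(k)\subset R\subset\U\qquad\text{and}\qquad c\notin R\HH .
\]
Replacing $\HH$ by $R\HH$ preserves the hypotheses. Put $P=\U/R$ and $S=(\U\cap\HH)/R$, so that $X=\A/\HH=P/S$. The group $P$ is nontrivial, and it is nilpotent by Lemma \ref{lem:nil}.

\medskip
\emph{Step 1: $P$ is a $p$-group of finite exponent.} Its center $Z$ is a nonzero tensorial $GL$-module. By maximality of $R$, every nonzero submodule of $Z$ contains an element $z$ with $z\HH=c\HH$. The subgroup $Z\cap S$ is normalized by $\HH$, so it is a submodule, and therefore it is zero.

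Thus $y\mapsto y\HH$ is an $\HH$-equivariant injection $Z\to X$. This has three consequences.
\begin{itemize}
\item The module $Z$ is admissible, because for large $g$ the group $\E_g$ lies in $\HH$ and fixes any given point of $X$.
\item The element $z\neq0$ with $z\HH=c\HH$ is unique, so it lies in every nonzero submodule of $Z$.
\item This element is fixed by $\HH\cap c\HH c^{-1}$, hence by $GL$.
\end{itemize}
By Lemma \ref{lem:inv}, the kernel of $Z\to Z_{GL}$ does not contain $z$, so this kernel is zero. Hence $GL$ acts trivially on $Z$. By (T1), $Z$ is a finitely generated abelian group. As $z$ lies in each of its nonzero subgroups, $Z$ is cyclic of prime power order $p^m$. A nilpotent group of class $l$ whose center has exponent $p^m$ has exponent dividing $p^{ml}$ \cite[5.2.22]{rob}. This completes Step 1.

\medskip
\emph{Step 2: the graded permutation module has no invariants in positive degree.} Let $\Omega=\mathbb F_p[X]$ and let $I$ be the augmentation ideal of $\mathbb F_p[P]$. The submodules $I^j\Omega$ are $\A$-invariant, and $\U$ acts trivially on
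\[
Y_j=I^j\Omega/I^{j+1}\Omega .
\]
So $Y_j$ is a $GL$-module. It is admissible, since every element of $\Omega$ is fixed by some $\E_g$. We have $Y_0=\mathbb F_p$, and $u\otimes v\mapsto(u-1)v$ defines an equivariant surjection $H_1(P)\otimes Y_{j-1}\to Y_j$. By Lemma \ref{lem:nil} and induction, $Y_j$ is tensorial.

Let $j\geq1$ and $v\in I^{j-1}\Omega$, and choose $g$ such that $\E_g$ fixes $v$. For $u\in\U$, let $\chi(u)$ be the class of $(u-1)v$ in $(Y_j)_{GL}$. Then $\chi$ is a homomorphism that vanishes on $\U\cap\E_g$. It is invariant under conjugation by $t\in\E_g$, because $(tut^{-1}-1)v=t(u-1)v$. By Lemma \ref{lem:gen}, $\chi=0$. Since $v$ was arbitrary, $(Y_j)_{GL}=0$. Lemma \ref{lem:inv} now gives
\[
Y_j^{GL}=0\qquad\text{for all } j\geq1 .
\]

\emph{Step 3: conclusion.} The element $\xi=c\HH-\HH$ lies in $I\Omega$ and is fixed by $\HH\cap c\HH c^{-1}$. If $\xi\in I^j\Omega$ with $j\geq1$, its class in $Y_j$ is $GL$-invariant, hence zero. So $\xi\in I^j\Omega$ for every $j$, which contradicts Lemma \ref{lem:jen}.
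\end{proof}

\subsection{The intersection of the handlebody subgroups}

For $n$ and $\psi$ given, consider the elements
\begin{equation}\label{eq:moves}
f_n,\qquad e(b_n,\alpha),\qquad e(a_n,\psi(\beta)),\qquad e(s_n,y),
\end{equation}
where $\alpha$ is a meridian of $V$, $\beta$ is a meridian of $W$, and $y$ is arbitrary. If $\psi\in\M_{g,1}$ and $n>g$, they lie in $\A\cap\B_\psi$ by (S1). Call a subgroup $\G\subset\A\cap\B_\psi$ \emph{large} if it contains all of them for all sufficiently large $n$. Proposition \ref{prop:intro} is the case $\G=\A\cap\B_\psi$ of the following statement.

\begin{proposition}\label{prop:int}
Let $\N$ and $\psi$ be as in Proposition \ref{prop:intro}, and let $\G\subset\A\cap\B_\psi$ be large. Then $\A\cap\N\B_\psi=\A_\N\,\G$.
\end{proposition}

\begin{proof}
Let $\HH=\A_\N\G=\A\cap\N\G$. It is contained in $\A\cap\N\B_\psi$, and it contains $\A\cap\T(k)$. Given $u\in\A$, property (S2) shows that, for large $g$, conjugation by $u^{-1}$ takes the generators of $\E_g$ to elements of the form \eqref{eq:moves}. Hence $u^{-1}\E_gu\subset\G$, and $\E_g$ fixes the point $u\HH$. So $\HH$ satisfies the hypotheses of Proposition \ref{prop:fix}.

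Write $\equiv$ for congruence modulo $\N$. Let $c\in\A$ satisfy $c\equiv\psi b\psi^{-1}$ with $b\in\B$. Choose $\psi_0\equiv\psi$ such that $\Sph_{\psi_0}$ is an integral homology sphere. Take $g$ so large that $c,b,\psi,\psi_0$ lie in $\M_{g,1}$ and that $\G$ contains the elements \eqref{eq:moves} for $n>g$. By the first paragraph, $\HH\cap c\HH c^{-1}$ contains $\E_g$.

For $i\leq g<n$, choose a slide $e=e(a_n,b_i)$ and put $t_i=\psi_0e\psi_0^{-1}=e(a_n,\psi_0(b_i))$. By (S1), $t_i\in\A$. Moreover
\begin{align*}
t_i&\equiv\psi e\psi^{-1}=e\big(a_n,\psi(b_i)\big)\in\G,\\
c^{-1}t_ic&\equiv\psi b^{-1}eb\psi^{-1}=e\big(a_n,\psi(b^{-1}(b_i))\big)\in\G .
\end{align*}
Therefore $t_i\in\HH\cap c\HH c^{-1}$.

By (S3), $t_i$ acts on $A$ by $h\mapsto h\pm\omega(\psi_0(b_i),h)\,a_n$. The matrix $\big(\omega(\psi_0(b_i),a_j)\big)_{i,j\leq g}$ presents $H_1(\Sph_{\psi_0})=0$, so it is unimodular. Hence the group generated by the $t_i$ realizes the elementary matrix $a_j\mapsto a_j+a_n$ for each $j\leq g$. These matrices and $GL^{(g)}$ generate $GL$. So $\HH\cap c\HH c^{-1}$ maps onto $GL$, and $c\in\HH$ by Proposition \ref{prop:fix}.
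\end{proof}

\section{The equivalence relation}

\subsection{Double cosets}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis depends only on the coset. So it suffices to show that $\phi\in\A_\N\psi\B_\N$ whenever $\phi\in\N\psi$ and $\Sph_\phi\cong\Sph_\psi$. By \eqref{eq:RS}, $\phi=a\psi b$ with $a\in\A$ and $b\in\B$. Then
\[
a=(\phi\psi^{-1})(\psi b^{-1}\psi^{-1})\in\A\cap\N\B_\psi .
\]
By Proposition \ref{prop:int}, $a=\xi_a\mu$ with $\xi_a\in\A_\N$ and $\mu\in\A\cap\B_\psi$. Put $\xi_b=\psi^{-1}\mu\psi\, b\in\B$. Then $\phi=\xi_a\psi\xi_b$, and $\xi_b=\psi^{-1}\xi_a^{-1}\phi$ lies in $\N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The direct limit is $\A(k)\backslash\M(k)/\B(k)$. Injectivity is Theorem \ref{thm:main} with $\N=\M(k)$ and $\psi=1$. Surjectivity for $k\leq4$ is the result of \cite{mor,pitsch3,faes2}. Finally, by \eqref{eq:RS}, the images of the cosets $\M(k)\psi$ with $\psi\in\Psi$ partition $\mathcal S^3_\Z$, and Theorem \ref{thm:main} applies to each of these cosets.
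\end{proof}

\subsection{Conjugation by the Goeritz group}

For $n\leq g$, let $\F^n_g\subset\AB_{g,1}$ be generated by the elements \eqref{eq:moves} of genus $g$, with $\psi=1$.

\begin{lemma}\label{lem:swap}
The group $\F^n_g$ does not depend on $n$. It contains the half twists that exchange two consecutive handles.
\end{lemma}

\begin{proof}
Let $y,y'$ be disjoint curves, each meeting a curve $x$ once. A neighborhood of $x\cup y\cup y'$ is a two-holed torus. Either of its boundary curves $z$ is a band sum of $y$ and $y'$. Up to a twist along $z$, a slide $e(x,z)$ in this torus pushes the hole $z$ once around a loop parallel to $x$. So this slide or its inverse fixes $x$ and takes $y$ to $y'$.

Let $Q$ be the genus two subsurface formed by the handles $n$ and $n+1$. Let $a'\subset Q$ be a band sum of $a_n$ and $a_{n+1}$ whose band misses $b_n$ and $b_{n+1}$. Three such moves, all supported in $Q$, give
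\[
(a_n,b_n)\to(a',b_n)\to(a',b_{n+1})\to(a_{n+1},b_{n+1}).
\]
In each move, $x$ belongs to the current pair and $z$ is a meridian on the other side. So each slide is the conjugate of a generator of $\F_g^n$ by the product of the previous moves. The composite $\sigma$ therefore lies in $\F^n_g$, and $\F^{n+1}_g=\sigma\F^n_g\sigma^{-1}=\F^n_g$.

Let $h\in\AB_{g,1}$ be the half twist supported in $Q$. Then $h^{-1}\sigma$ preserves the curves $a_n$ and $b_n$. After multiplication by a power of $f_n$, it is supported in the complement $Q'$ of the $n$-th handle in $Q$. Fill the boundary $s_n$ of $Q'$ with a disk. The induced mapping class of the one-holed torus preserves $\pm a_{n+1}$ and $\pm b_{n+1}$ in homology, so it is a power of $f_{n+1}$. By the Birman exact sequence \cite[Ch.~4]{FM}, the kernel of the filling map is generated by $T_{s_n}=f_n^2$ and slides $e(s_n,y)$. Hence $h^{-1}\sigma\in\F^n_g$, and so $h\in\F^n_g$.
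\end{proof}

We write $\F_g$ for this group. It maps onto $GL(A_g)$, and $\F_g\subset\F_{g+1}$.

\begin{lemma}\label{lem:stab}
Let $\N$ be a normal subgroup of $\M$, let $\phi\in\N\cap\M_{g,1}$ and let $n>g$. Then conjugation by $\F_n$ preserves the double coset $(\A_{n,1}\cap\N)\,\phi\,(\B_{n,1}\cap\N)$.
\end{lemma}

\begin{proof}
The group $\AB_{n,1}$ acts by conjugation on the set of these double cosets, so it suffices to check the generators of $\F_n^n$. The flip $f_n$ commutes with $\phi$.

Let $e$ be a slide $e(a_n,\beta)$ or $e(s_n,y)$. Since $\phi$ fixes $a_n$ and $s_n$, both $e$ and $\phi e\phi^{-1}$ lie in $\A_{n,1}$, by (S1) and (S2). Hence $e\phi e^{-1}\phi^{-1}\in\A_{n,1}\cap\N$. In the same way, $\phi^{-1}e\phi e^{-1}\in\B_{n,1}\cap\N$ for $e=e(b_n,\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Choose $g$ with $\phi\in\M_{g,1}$ and $\mu\in\AB_{g,1}$. By Lemma \ref{lem:swap}, there is a product of half twists $\sigma\in\F_{2g}$ that moves $\Sigma_{g,1}$ off itself. The stabilizer in $\AB$ of $\A_\N\phi\B_\N$ contains $\sigma$, by Lemma \ref{lem:stab}. It also contains $\sigma\mu\sigma^{-1}$, which commutes with $\phi$. Therefore it contains $\mu$.
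\end{proof}

\subsection{The number of stabilizations}

We use the following standard facts about the Hempel distance of a Heegaard splitting.

\begin{lemma}\label{lem:dist}
Let $g\geq3$, and let $\N$ be a normal subgroup of $\M$ with $\N\cap\M_{g-1,1}\neq1$. Then every coset of $\N\cap\M_{g,1}$ in $\M_{g,1}$ contains an element $\psi$ such that $\Sph_\psi$ is hyperbolic and $\A_{g,1}\cap\psi\B_{g,1}\psi^{-1}$ acts on $H$ through a finite group.
\end{lemma}

\begin{proof}
The group $\M_{g-1,1}$ is torsion-free and embeds in the mapping class group of the closed surface of genus $g$. So the image of $\N\cap\M_{g,1}$ in the latter group is an infinite normal subgroup, and it contains a pseudo-Anosov map \cite{ivanov}.

Fix a splitting in the coset. The limit sets of its two handlebodies are closed and nowhere dense in the space of projective measured laminations \cite{masur}. After conjugation, the two invariant laminations of the pseudo-Anosov map avoid them. By Hempel's argument \cite{hempel}, regluing by its powers gives splittings of unbounded distance. A splitting of distance at least four has a hyperbolic ambient manifold and a finite mapping class group \cite{jesse}.
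\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Consider the groups
\[
K_g=\A_{g,1}(k)\,\F_g\ \subset\ C_g=\A_{g,1}\cap\M_{g,1}(k)\B_{g,1}.
\]
The group $\bigcup_g\F_g$ is large for $\psi=1$, so $\bigcup_gK_g=\bigcup_gC_g$ by Proposition \ref{prop:int}. We show that $K_g=C_g$ for large $g$.

Both groups preserve $A$ and $B$ and map onto $GL(A_g)$, so they have the same image in the symplectic group. Both meet $\M_{g,1}(k)$ in $\A_{g,1}(k)$. For $1\leq j<k$, the Johnson homomorphism $\tau_j$ embeds $\M_{g,1}(j)/\M_{g,1}(j+1)$ in $H_1(\Sigma_{g,1})^{\otimes(j+2)}$. The subgroups
\[
\tau_j\big(K_g\cap\M_{g,1}(j)\big)\subset\tau_j\big(C_g\cap\M_{g,1}(j)\big)
\]
are compatible with stabilization, and they are invariant under permutations of the handles because $\F_g\subset K_g$. So they form sub-FI-modules of a finitely generated FI-module, and they have the same union. The larger one is finitely generated by \cite[Thm.~A]{CEFN}, so they coincide for large $g$. Hence there is $g_0$ with $K_g=C_g$ for $g\geq g_0$.

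Now let $g\geq g_0$ and $\phi=a\psi b$, with $\phi,\psi\in\M_{g,1}(k)$, $a\in\A_{g,1}$ and $b\in\B_{g,1}$. Then $a\in C_g$, so $a=\xi\mu$ with $\xi\in\A_{g,1}(k)$ and $\mu\in\F_g$. Thus
\[
\phi=\xi\,(\mu\psi\mu^{-1})\,(\mu b),\qquad\text{with }\mu b\in\B_{g,1}(k).
\]
Lemma \ref{lem:stab} with $n=g+1$ gives the first assertion.

For the second, let $g\geq3$ and take $\psi\in\M_{g,1}(k)$ as in Lemma \ref{lem:dist}. Let $\mu\in\AB_{g,1}$ act on $H$ with infinite order, and put $\phi=\mu\psi\mu^{-1}$. Suppose that $\phi=\xi_a\psi\xi_b$ with $\xi_a\in\A_{g,1}(k)$ and $\xi_b\in\B_{g,1}(k)$. Then $\xi_a^{-1}\mu=\psi\xi_b\mu\psi^{-1}$ lies in $\A_{g,1}\cap\psi\B_{g,1}\psi^{-1}$ and acts on $H$ as $\mu$ does. This contradicts the choice of $\psi$.
\end{proof}

\subsection{The role of the hypotheses}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\psi_1$ be a gluing map such that $G=\pi_1(\Sph_{\psi_1})$ is finite and nontrivial. Let $\N$ be a nontrivial normal subgroup of $\M$ such that, in every genus, $\rho\circ\xi=\rho$ for all $\xi\in\N\cap\M_{g,1}$ and all homomorphisms $\rho:\pi_1(\Sigma_{g,1})\to G$. We will apply this in two cases.
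\begin{enumerate}
\item[i)] $\Sph_{\psi_1}=\mathbb{RP}^3$ and $\N$ is any nontrivial normal subgroup contained in $\T$.
\item[ii)] $\psi_1\in\T$ gives the Poincar\'e sphere and $\N$ consists of all elements of $\T$ with the above property. This property is unaffected by stabilization, and $\N\cap\T_{g,1}$ has finite index in $\T_{g,1}$.
\end{enumerate}

By Lemma \ref{lem:dist}, for large $g$ there is $\psi_2\in(\N\cap\M_{g,1})\psi_1$ such that $\Pi=\pi_1(\Sph_{\psi_2})$ is torsion-free. Let $\phi\in\M_{2g,1}$ act as $\psi_1$ on the first $g$ handles and as $\psi_2$ on the next $g$. Define $\psi$ in the same way with $\psi_1$ and $\psi_2$ exchanged. Then $\phi\in\N\psi$, and both maps give the manifold $\Sph_{\psi_1}\#\,\Sph_{\psi_2}$. In case ii) both lie in $\T$.

Suppose that $\phi=\xi_a\psi\xi_b$ in some genus $g'\geq2g$, with $\xi_a\in\A_\N$ and $\xi_b\in\B_\N$. The automorphism $\xi_a$ of $\pi_1(\Sigma_{g',1})$ descends to an isomorphism
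\[
\Pi*G=\pi_1(\Sph_\psi)\longrightarrow\pi_1(\Sph_\phi)=G*\Pi .
\]
Let $\rho:\pi_1(\Sigma_{g',1})\to G$ be the projection to $\pi_1(\Sph_{\psi_1})$ on the first $g$ handles, and trivial on the others. It factors through $\pi_1(\Sph_\phi)$. There its kernel is a free product of copies of $\Pi$, which is torsion-free.

Since $\rho\circ\xi_a=\rho$, the map $\rho$ also factors through $\pi_1(\Sph_\psi)$, with an isomorphic kernel. But that kernel contains the free factor $G$ carried by the second block of handles. This is a contradiction, so $\phi$ and $\psi$ lie in different double cosets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{betley} S. Betley, \emph{Homology of $Gl(R)$ with coefficients in a functor of finite degree}, J. Algebra 150 (1992).

\bibitem{birman} J. S. Birman, \emph{The topology of 3-manifolds, Heegaard distance and the mapping class group of a 2-manifold}, arXiv:math/0502545.

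\bibitem{CEFN} T. Church, J. S. Ellenberg, B. Farb and R. Nagpal, \emph{FI-modules over Noetherian rings}, Geom. Topol. 18 (2014).

\bibitem{DV} A. Djament and C. Vespa, \emph{Foncteurs faiblement polynomiaux}, arXiv:1308.4106.

\bibitem{faes1} Q. Faes, \emph{The handlebody group and the images of the second Johnson homomorphism}, Algebr. Geom. Topol. 23 (2023).

\bibitem{faes2} Q. Faes, \emph{Triviality of the $J_4$-equivalence among homology 3-spheres}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{FR} Q. Faes and R. Riba, \emph{Image of the third Johnson homomorphism}, arXiv:2608.21956.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{FS} M. Freedman and M. Scharlemann, \emph{Powell moves and the Goeritz group}, arXiv:1804.05909.

\bibitem{HM} K. Habiro and G. Massuyeau, \emph{The Johnson--Morita theory for the handlebody group}, arXiv:2401.07705.

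\bibitem{hempel} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology 40 (2001).

\bibitem{ivanov} N. V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Amer. Math. Soc., 1992.

\bibitem{jon1} D. Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. 249 (1980).

\bibitem{jon3} D. Johnson, \emph{The structure of the Torelli group III: the abelianization of $\mathcal I$}, Topology 24 (1985).

\bibitem{jesse} J. Johnson, \emph{Mapping class groups of medium distance Heegaard splittings}, Proc. Amer. Math. Soc. 138 (2010).

\bibitem{kaw} N. Kawazumi, \emph{Cohomological aspects of Magnus expansions}, arXiv:math/0505497.

\bibitem{luft} E. Luft, \emph{Actions of the homeotopy group of an orientable 3-dimensional handlebody}, Math. Ann. 234 (1978).

\bibitem{masur} H. Masur, \emph{Measured foliations and handlebodies}, Ergodic Theory Dynam. Systems 6 (1986).

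\bibitem{mor} S. Morita, \emph{Casson's invariant for homology 3-spheres and characteristic classes of surface bundles I}, Topology 28 (1989).

\bibitem{pitsch3} W. Pitsch, \emph{Integral homology 3-spheres and the Johnson filtration}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem{pitsch} W. Pitsch, \emph{Trivial cocycles and invariants of homology 3-spheres}, Adv. Math. 220 (2009).

\bibitem{PR} W. Pitsch and R. Riba, \emph{Finite type invariants in low degrees and the Johnson filtration}, arXiv:2311.09924.

\bibitem{PRd} W. Pitsch and R. Riba, \emph{Invariants of $\mathbb Z/p$-homology 3-spheres from the abelianization of the level-$p$ mapping class group}, arXiv:2103.15519.

\bibitem{quillen} D. Quillen, \emph{On the associated graded ring of a group ring}, J. Algebra 10 (1968).

\bibitem{riba} R. Riba, \emph{A parametrization of integral homology 3-spheres by the fourth Johnson subgroup}, arXiv:2512.12028.

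\bibitem{rob} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, 1996.

\bibitem{singer} J. Singer, \emph{Three-dimensional manifolds and their Heegaard diagrams}, Trans. Amer. Math. Soc. 35 (1933).

\end{thebibliography}

\end{document}
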